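\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\ag}{\mathrm{ag}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\view}{\mathrm{view}}
\newcommand{\type}{\mathrm{type}}

\title{A Simple Proof of Decidability and Completeness\\ for the Logic of Functional Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baltag and van Benthem proved that their logic of functional dependence LFD is decidable and completely axiomatizable, by unravelling type models into trees of paths. This paper replaces the analysis of paths with one identity for the sets of variables on which assignments agree. The resulting representation theorem holds for every set of formulas closed under subformulas. It gives strong completeness directly, and decidability in exponential time with no bound on the number of variables. A separate section obtains finite models by an elementary construction, without Herwig's theorem.

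\smallskip\noindent
{\bf Keywords}: functional dependence, type models, decidability, completeness, finite models.
\end{abstract}

\section{Introduction: From paths to agreement sets}

A table of data can be questioned one row at a time. Do the entries of this row in the columns $X$ settle its entry in column $y$? Do they settle that $\varphi$ is true? The logic LFD of Baltag and van Benthem \cite{BvB} expresses these two statements as $D_Xy$ and $\DD_X\varphi$. Its main theorem says that every \emph{type model}, a coherent family of syntactic descriptions of rows, comes from an actual table \cite[Theorem 4.8]{BvB}. Decidability and completeness both rest on this representation \cite[Theorems 4.11, 5.3, 5.5]{BvB}. We give a shorter proof of all these results, starting from the definitions.

\subsection{Adding one row}

To build a table, one must supply witnesses without spoiling the rows already present. Write $\ag(s,t)$ for the set of all columns in which rows $s$ and $t$ agree.

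\begin{exam}
In this timetable, the new row $t$ copies $s$ on $Z=\{\text{Course},\text{Teacher}\}$, and has an unused value in the remaining column.
\begin{center}
\begin{tabular}{|c|lll|}
\hline
 & Course & Teacher & Room\\ \hline
$s$ & Logic & Ada & 101\\
$u$ & Algebra & Ada & 101\\ \hline
$t$ & Logic & Ada & 202\\ \hline
\end{tabular}
\end{center}
Rows $t$ and $u$ agree only on Teacher. We could have predicted this from $Z$ and $\ag(s,u)$, since
\[\ag(t,u)=Z\cap\ag(s,u).\]
\end{exam}

This identity drives the proof. We say which sets may serve as the agreement set of two given types, and note that such sets compose by intersection. Rows can then be added freely.

\subsection{What the argument saves}

The proof in \cite{BvB} forms a tree of paths, characterizes equality of values in terms of forks in that tree, and carries formulas down one branch and up another in each non-Boolean case of the Truth Lemma. Here every case compares just two rows.

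We also need no auxiliary formulas. The types of \cite{BvB} must decide all of the exponentially many dependence atoms over the relevant variables, subject to Projection and Transitivity. Ours can be taken over any set of formulas closed under subformulas. The subformulas of a single formula give an exponential decision procedure. The whole language gives strong completeness, with no first-order translation, compactness argument, or intermediate relational semantics.

\subsection{Structure of this article}

Section 2 recalls the logic. Section 3 proves representation and decidability, and Section 4 proves completeness. Section 5, on which nothing else depends, strengthens the representation to finite models. Section 6 discusses earlier work and the sources of our methods, and Section 7 concludes.

\section{Syntax and semantics}

Fix a nonempty set $V$ of variables and a relational vocabulary, each of any cardinality.

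\begin{defi}
The \emph{formulas} of LFD are given by
\[\varphi::=P\mathbf x\mid D_Xy\mid\neg\varphi\mid\varphi\wedge\varphi\mid\DD_X\varphi,\]
with $\mathbf x$ a tuple of variables, $y\in V$, and $X\subseteq V$ finite. The \emph{free variables} of $P\mathbf x$ are those in $\mathbf x$, a Boolean compound has those of its parts, and $\Free(D_Xy)=\Free(\DD_X\varphi)=X$. For finite $Y$ we write $D_XY$ for $\bigwedge_{y\in Y}D_Xy$, which is a tautology if $Y=\emptyset$.
\end{defi}

\begin{defi}
A \emph{dependence model} is a relational structure $(O,I)$ with a nonempty set $A\subseteq O^V$ of assignments. Put $\ag(s,t)=\{x\in V:s(x)=t(x)\}$. Truth at $s\in A$ has the classical Boolean clauses, and
\[
\begin{array}{lcl}
s\models P\mathbf x&\text{iff}&s(\mathbf x)\in I(P),\\[2pt]
s\models D_Xy&\text{iff}&y\in\ag(s,t)\text{ for all }t\in A\text{ with }X\subseteq\ag(s,t),\\[2pt]
s\models\DD_X\varphi&\text{iff}&t\models\varphi\text{ for all }t\in A\text{ with }X\subseteq\ag(s,t).
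\end{array}
\]
\end{defi}

\begin{fact}[Locality]\label{locality}
If $s,t\in A$ and $\Free(\varphi)\subseteq\ag(s,t)$, then $s\models\varphi$ iff $t\models\varphi$.
\end{fact}

\begin{proof}
At $s$, the formulas $D_Xy$ and $\DD_X\psi$ say that $y$ is constant, respectively that $\psi$ is true, on the class $\{u\in A:X\subseteq\ag(s,u)\}$. If $X\subseteq\ag(s,t)$, then $t$ has the same class. Predicate atoms and Boolean compounds are immediate.
\end{proof}

\section{Decidability via agreement sets}

\subsection{Types and links}

Let $\Phi$ be a set of formulas, finite or infinite, that is closed under subformulas.

\begin{defi}
A \emph{type} is a set $\Sigma\subseteq\Phi$ such that, for compound formulas in $\Phi$,
\[\neg\psi\in\Sigma\text{ iff }\psi\notin\Sigma,\qquad
\psi\wedge\chi\in\Sigma\text{ iff }\psi,\chi\in\Sigma,\qquad
\DD_X\psi\in\Sigma\text{ implies }\psi\in\Sigma.\]
For any $Z\subseteq V$, put $\Sigma|Z=\{\psi\in\Sigma:\Free(\psi)\subseteq Z\}$. Call $Z$ \emph{$\Sigma$-closed} if $D_Xy\in\Sigma|Z$ implies $y\in Z$. We say that $Z$ \emph{links} the types $\Sigma$ and $\Delta$, and write $\Sigma\approx_Z\Delta$, if
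\[Z\text{ is $\Sigma$-closed}\quad\text{and}\quad\Sigma|Z=\Delta|Z.\]
\end{defi}

\begin{fact}\label{links}
We have $\Sigma\approx_V\Sigma$, each $\approx_Z$ is symmetric, and $\Sigma\approx_Y\Gamma\approx_Z\Delta$ implies $\Sigma\approx_{Y\cap Z}\Delta$.
\end{fact}

\begin{proof}
The first claim is trivial. The second holds because $\Sigma$-closedness of $Z$ depends only on $\Sigma|Z$. For the third, all three types have the same restriction to $Y\cap Z$. An atom $D_Xy$ in that restriction lies in both $\Sigma|Y$ and $\Gamma|Z$, so $y\in Y\cap Z$.
\end{proof}

\begin{defi}\label{typemodel}
A set $T$ of types is \emph{witnessed} if, for every $\Sigma\in T$:
\begin{itemize}
\item[(W1)] if $\DD_X\psi\in\Phi\setminus\Sigma$, then $\Sigma\approx_Z\Delta$ for some $Z\supseteq X$ and some $\Delta\in T$ with $\psi\notin\Delta$;
\item[(W2)] if $D_Xy\in\Phi\setminus\Sigma$, then $\Sigma\approx_Z\Sigma$ for some $Z\supseteq X$ with $y\notin Z$.
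\end{itemize}
A \emph{type model} is a nonempty witnessed set in which any two types are linked by some set.
\end{defi}

By Fact \ref{links}, being linked is an equivalence relation. Hence every witnessed set is a disjoint union of type models.

\subsection{From type models to dependence models}

For an assignment $s$ in a dependence model, put $\type(s)=\{\varphi\in\Phi:s\models\varphi\}$.

\begin{thm}[Representation]\label{rep}
A set $T$ is a type model iff $T=\{\type(s):s\in A\}$ for some dependence model $(O,I,A)$.
\end{thm}

We first arrange the values, and then interpret the predicates.

\begin{defi}
A \emph{table} for $T$ is a nonempty set of \emph{rows} $(s,\Sigma)$, where $s$ is a function on $V$ and $\Sigma\in T$, such that:
\begin{itemize}
\item[(T1)] $\Sigma\approx_{\ag(s,t)}\Delta$ for all rows $(s,\Sigma)$ and $(t,\Delta)$;
\item[(T2)] if $(s,\Sigma)$ is a row and $\Sigma\approx_Z\Delta\in T$, then some row $(t,\Delta)$ has $\ag(s,t)=Z$.
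\end{itemize}
\end{defi}

\begin{lem}\label{table}
Every type model has a table.
\end{lem}

\begin{proof}
Let $W_0$ consist of one arbitrary row, and suppose that $W_n$ satisfies (T1). A \emph{request} is a tuple $(s,\Sigma,Z,\Delta)$ with $(s,\Sigma)\in W_n$ and $\Sigma\approx_Z\Delta\in T$. Its \emph{answer} is the row $(t,\Delta)$, where $t$ equals $s$ on $Z$, and elsewhere takes a fresh value reserved for this request. Let $W_{n+1}$ be the set of all answers. The requests $(s,\Sigma,V,\Sigma)$ show that $W_n\subseteq W_{n+1}$.

If $(t,\Delta)$ and $(t',\Delta')$ answer distinct requests $(s,\Sigma,Z,\Delta)$ and $(s',\Sigma',Z',\Delta')$, then
\[\ag(t,t')=Z\cap\ag(s,s')\cap Z'
\qquad\text{and}\qquad
\Delta\approx_Z\Sigma\approx_{\ag(s,s')}\Sigma'\approx_{Z'}\Delta'.\]
So $W_{n+1}$ satisfies (T1), by Fact \ref{links}. The union of the $W_n$ satisfies (T1) and (T2).
\end{proof}

A table $W$ for a type model gives a dependence model as follows. Replace each value $s(x)$ by the tagged value $(x,s(x))$, which changes no agreement set. Let $A$ be the set of the resulting assignments, let $O$ be the set of their values, and put
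\[I(P)=\{s(\mathbf x):(s,\Sigma)\in W,\ P\mathbf x\in\Sigma\}.\]

\begin{lem}[Truth Lemma]\label{truth}
For every row $(s,\Sigma)$ and every $\varphi\in\Phi$, we have $s\models\varphi$ iff $\varphi\in\Sigma$.
\end{lem}

\begin{proof}
We use induction on $\varphi$. The Boolean cases follow from the definition of a type.

\emph{Predicate atoms.} If $P\mathbf x\in\Sigma$, then $s\models P\mathbf x$ by definition. Conversely, suppose that $s(\mathbf x)=t(\mathbf y)$ for a row $(t,\Delta)$ with $P\mathbf y\in\Delta$. The tags force $\mathbf x=\mathbf y$. So these variables lie in $\ag(s,t)$, and (T1) gives $P\mathbf x\in\Sigma$.

\emph{Dependence atoms.} If $D_Xy\in\Sigma$ and $X\subseteq\ag(s,t)$, then $y\in\ag(s,t)$, since this set is $\Sigma$-closed by (T1). If $D_Xy\notin\Sigma$, then (W2) and (T2) give a row agreeing with $s$ on $X$ but not on $y$.

\emph{Modalities.} If $\DD_X\psi\in\Sigma$, then by (T1) every row $(t,\Delta)$ with $X\subseteq\ag(s,t)$ has $\DD_X\psi\in\Delta$. Hence $\psi\in\Delta$, and $t\models\psi$. If $\DD_X\psi\notin\Sigma$, then (W1) and (T2) give a row $(t,\Delta)$ with $X\subseteq\ag(s,t)$ and $\psi\notin\Delta$, so $t\not\models\psi$.
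\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Given a type model $T$, apply the two lemmas. Any two members of $T$ are linked, so by (T2) each occurs in a row. Conversely, in a dependence model each $\type(s)$ is a type, and $\ag(s,t)$ links $\type(s)$ and $\type(t)$, by Locality and the truth clause for $D_Xy$. If $\DD_X\psi$ or $D_Xy$ fails at $s$, a counterexample $t$ yields (W1) or (W2) with $Z=\ag(s,t)$.
\end{proof}

\begin{rem}
Theorem \ref{rep} contains \cite[Theorem 4.8]{BvB}. There $\Phi$ includes all $D_XY$ over a finite set of variables, and types obey Projection and Transitivity (see Table \ref{axioms}). These conditions make $Z=\{y:D_Xy\in\Sigma\}$ a $\Sigma$-closed superset of $X$, which gives (W2). The relation $\Sigma\sim_X\Delta$ of \cite{BvB} is $\Sigma\approx_Z\Delta$ for this $Z$. So the witness condition there, stated for the dual modality, gives (W1), and universality of $\sim_\emptyset$ makes any two types linked.
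\end{rem}

\subsection{Decidability}

\begin{thm}\label{dec}
Satisfiability of an LFD formula $\varphi$, and hence also validity, is decidable in time $2^{O(|\varphi|)}$, with no restriction on the number of variables.
\end{thm}

\begin{proof}
Let $\Phi$ be the set of subformulas of $\varphi$. By Theorem \ref{rep}, $\varphi$ is satisfiable iff it belongs to a member of a witnessed set. Removing the variables that do not occur in $\varphi$ from a link leaves a link. Thus only $2^{|\varphi|}$ sets $Z$ and $2^{|\varphi|}$ types, at most, need be considered.

Start with all types, and keep deleting those that violate (W1) or (W2) in the current set. No member of a witnessed set is ever deleted, and the final set is witnessed. Accept iff one of its members contains $\varphi$. The running time is polynomial in $2^{|\varphi|}$.
\end{proof}

\section{Axiomatization}

The calculus {\bf LFD} of \cite{BvB} adds the principles in Table \ref{axioms} to classical propositional logic. As usual, $\Psi\vdash\varphi$ means that some finite conjunction of members of $\Psi$ provably implies $\varphi$.

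\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Necessitation & from $\varphi$ infer $\DD_X\varphi$\\
Distribution & $\DD_X(\varphi\to\psi)\to(\DD_X\varphi\to\DD_X\psi)$\\
Introduction & $\varphi\to\DD_X\varphi$, if $\Free(\varphi)\subseteq X$\\
Elimination & $\DD_X\varphi\to\varphi$\\
Projection & $D_Xx$, if $x\in X$\\
Transitivity & $(D_XY\wedge D_YZ)\to D_XZ$\\
Transfer & $(D_XY\wedge\DD_Y\varphi)\to\DD_X\varphi$\\
\bottomrule
\end{tabular}
\caption{Axioms and rule for dependence.}\label{axioms}
\end{table}

\begin{thm}
The calculus {\bf LFD} is sound and strongly complete for dependence models.
\end{thm}

\begin{proof}
\emph{Soundness.} Introduction follows from Locality. At $s$, the formula $D_XY$ says that $X\subseteq\ag(s,t)$ implies $Y\subseteq\ag(s,t)$ for all $t\in A$. This gives Transitivity and Transfer. The other principles are immediate.

\emph{Completeness.} Let $\Phi$ be the whole language, and let $T$ be the set of maximally consistent sets. These are types, by Elimination. By Theorem \ref{rep} and Lindenbaum's Lemma, it suffices to show that $T$ is witnessed. Fix $\Sigma\in T$ and a finite $X$, and put
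\[Z=\{y:D_Xy\in\Sigma\}.\]
Then $D_XY\in\Sigma$ for every finite $Y\subseteq Z$. So $Z$ is $\Sigma$-closed by Transitivity, and it includes $X$ by Projection. This proves (W2).

For (W1), let $\DD_X\psi\notin\Sigma$. Suppose that $(\Sigma|Z)\cup\{\neg\psi\}$ is inconsistent. Since $\Sigma|Z$ is nonempty and closed under conjunction, $\vdash\theta\to\psi$ for some $\theta\in\Sigma|Z$. Put $Y=\Free(\theta)\subseteq Z$. Then $\Sigma$ contains $\DD_Y\theta$ by Introduction, $\DD_Y\psi$ by Necessitation and Distribution, and $\DD_X\psi$ by Transfer, a contradiction. So the set extends to some $\Delta\in T$. As $\Sigma|Z$ already decides every formula with free variables in $Z$, we have $\Sigma\approx_Z\Delta$, and $\psi\notin\Delta$.
\end{proof}

This completes the proof of representation, decidability and completeness.

\section{Finite models}

The Truth Lemma applies to any table. So a finite version of Lemma \ref{table} will give the finite model property, first established by Koudijs \cite{Kou} using Herwig's theorem.

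\begin{thm}\label{finite}
If $V$ has $n$ elements and $T$ is a finite type model, then $T$ has a finite table, with at most $(2|T|)^{(n+1)^{O(n)}}$ rows.
\end{thm}

The idea is to keep data in a fixed set of cells, and to let the value of a variable be the contents of the cells it can see. By adding up what they see, variables can jointly recover their part of the type. Fix $V$ and $T$ as in the theorem.

\subsection{Layouts}

The $\Sigma$-closed sets include $V$ and are stable under intersection, so each $X\subseteq V$ has a least $\Sigma$-closed superset $\cl_\Sigma X$. If $\Sigma\approx_Z\Delta$, the two types have the same closed subsets of $Z$, and so
\begin{equation}\label{closure}
\cl_\Sigma X=\cl_\Delta X\subseteq Z\qquad\text{for all }X\subseteq Z.
\end{equation}
In particular, $K=\cl_\Sigma\emptyset$ is the same for all $\Sigma\in T$, and it links any two members of $T$. Put $h(C)=(n+1)^{n-|C|}$, and fix a set $J$ of $h(K)$ \emph{cells}.

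\begin{defi}
A \emph{layout} for $\Sigma$ is a map $\rho$ from $J$ onto the family of $\Sigma$-closed sets such that, for each $\Sigma$-closed $C$, exactly $h(C)$ cells $j$ have $C\subseteq\rho(j)$. A variable \emph{sees} $j$ if it lies outside the label $\rho(j)$. The members of $X$ together see the cells
\[J_\rho(X)=\{j\in J:X\not\subseteq\rho(j)\}.\]
Since labels are closed, $J_\rho(X)=J_\rho(\cl_\Sigma X)$.
\end{defi}

\begin{fact}\label{layout}
Every $\Sigma\in T$ has a layout. If $\rho$ is a layout for $\Sigma$ and $\Sigma\approx_Z\Delta\in T$, then $\Delta$ has a layout $\rho'$ with $\rho'(j)\cap Z=\rho(j)\cap Z$ for all $j$.
\end{fact}

\begin{proof}
Treat the closed sets $C$ in order of decreasing size, creating cells labelled $C$ until exactly $h(C)$ cells have labels including $C$. Later steps do not change this count. Any earlier label including $C$ includes $\cl_\Sigma(C\cup\{y\})$ for some $y\notin C$. So at most $nh(C)/(n+1)<h(C)$ earlier cells count towards $C$, and at least one cell is created. The last set treated is $K$, which leaves $h(K)$ cells in all.

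For the second claim, take any layout $\sigma$ for $\Delta$. For $X\subseteq Z$, the conditions $X\subseteq\rho(j)$ and $X\subseteq\sigma(j)$ each hold of $h(\cl_\Sigma X)$ cells, by \eqref{closure}. By inclusion--exclusion, the conditions $\rho(j)\cap Z=X$ and $\sigma(j)\cap Z=X$ also hold of equally many cells. Hence a permutation of $J$ turns $\sigma$ into the required $\rho'$.
\end{proof}

\subsection{A finite table}

\begin{proof}[Proof of Theorem \ref{finite}]
For $X\subseteq V$ and a layout $\rho$ for $\Sigma\in T$, put
\[\view(X,\Sigma,\rho)=\bigl(C,\ \Sigma|C,\ (\rho(j)\cap C)_{j\in J}\bigr),\qquad\text{where }C=\cl_\Sigma X.\]
There are at most $m=2^n\,|T|\,2^{n|J|}$ views. Identify them with distinct elements of $\mathbb Z/m\mathbb Z$.

A \emph{state} $(\Sigma,\rho,r)$ consists of a type $\Sigma\in T$, a layout $\rho$ for it, and a function $r$ that assigns to each cell $j$ a vector $(r_X(j))_{X\subseteq V}$ over $\mathbb Z/m\mathbb Z$, subject to the equations
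\begin{equation}\label{sum}
\sum_{j\in J_\rho(X)}r_X(j)=\view(X,\Sigma,\rho)\qquad\text{for all }X\not\subseteq K.
\end{equation}
Its row is $(s,\Sigma)$, where $s(x)$ is the restriction of the function $r$ to $J_\rho(\{x\})$. We claim that the rows of all states form a table. States exist: given $\Sigma$ and $\rho$, choose a cell $k$ labelled $K$, and solve the equation for each $X$ by adjusting $r_X(k)$.

\smallskip
\emph{Condition} (T1). Let the states $(\Sigma,\rho,r)$ and $(\Delta,\rho',r')$ have assignments $s$ and $t$, and put $X=\ag(s,t)$. Variables in $K$ see no cells, so $K\subseteq X$. If $X=K$, we are done. Otherwise, note that $J_\rho(X)=J_{\rho'}(X)$, and that $r$ and $r'$ coincide on this set. By \eqref{sum}, $X$ has the same view in both states. Thus $X$ has a common closure $C$, we have $\Sigma|C=\Delta|C$, and each $y\in C$ sees the same cells under $\rho$ and $\rho'$. These cells lie in $J_\rho(C)=J_\rho(X)$, so $s(y)=t(y)$. Hence $X=C$, and $\Sigma\approx_X\Delta$.

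\smallskip
\emph{Condition} (T2). Let $(\Sigma,\rho,r)$ be a state, and let $\Sigma\approx_Z\Delta\in T$. Choose $\rho'$ by Fact \ref{layout}, and a cell $k$ with $\rho'(k)=Z$. We obtain a state $(\Delta,\rho',r')$ by changing $r$ at $k$ only.
\begin{itemize}
\item If $X\subseteq Z$, then $X$ sees the same cells as before, and $k$ is not among them. By \eqref{closure} and the choice of $\rho'$, its view is also unchanged. So its equation, if it has one, still holds.
\item If $X\not\subseteq Z$, then $k\in J_{\rho'}(X)$. Choose $r'_X(k)$ to satisfy its equation.
\end{itemize}
The coordinate $\emptyset$ occurs in no equation, so we may also set $r'_\emptyset(k)=r_\emptyset(k)+1$. Variables in $Z$ now keep their values. Every other variable sees $r'(k)\neq r(k)$, so its value changes. The agreement set is therefore exactly $Z$.

\smallskip
Finally, there are at most $m^{1+2^n|J|}$ states, and $|J|\le(n+1)^n$. This gives the stated bound.
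\end{proof}

\begin{cor}\label{fmp}
Every satisfiable LFD formula $\varphi$ has a finite dependence model, of size at most doubly exponential in a polynomial of $|\varphi|$.
\end{cor}

\begin{proof}
Variables not occurring in $\varphi$ can be dropped from a model, or added with constant values, without affecting $\varphi$. So we may assume $|V|\le|\varphi|$. The types of a model of $\varphi$, taken over the subformulas of $\varphi$, form a type model of size at most $2^{|\varphi|}$. Apply Theorem \ref{finite} and Lemma \ref{truth}.
\end{proof}

\section{Related work}

{\bf Modal and guarded logics.} Type models go back to the quasi-models of \cite{ABN}, and the algorithm in Theorem \ref{dec} is Pratt's type elimination \cite{Pratt}. Adding witnesses while maintaining an invariant is the standard step-by-step method \cite[Section 4.6]{BRV}. Our contribution in Section 3 is the invariant (T1), together with the weak notion of type model that it permits.

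\medskip\noindent
{\bf The original proofs.} The logic, its calculus, Locality, and the plan of passing through type models are all due to Baltag and van Benthem \cite{BvB}. The consistency argument in Section 4 spells out theirs, now for the whole language. Their Appendix A gives a second proof, by relational models, unravelling, p-morphisms and filtration. If one traces the requests in Lemma \ref{table} backwards, one finds a tree much like theirs, but our proof never needs to examine it. For the related logics of distributed knowledge, W\'ang and {\AA}gotnes \cite{WA} simplify completeness proofs by building a model of paths directly.

\medskip\noindent
{\bf Later work on LFD.} The closest precedent for links is the dependence bisimulation of Koudijs \cite{Kou}, whose back-and-forth clauses require agreement sets to be closed under dependence. His proof of the finite model property starts from the tree model of \cite{BvB}, and applies Herwig's theorem on extending partial isomorphisms. Van Benthem, ten Cate and Koudijs \cite{BCK} reduce LFD to the Guarded Fragment, obtaining another decidability proof and the first complexity bounds. Their reduction introduces a predicate for each pair of sets of variables, and its correctness proof uses the representation theorem of \cite{BvB}.

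\medskip\noindent
{\bf Finite constructions.} Section 5 combines several known devices. One cell for each closed set, hidden from the members of that set, is in effect the model of a single dependence relation in \cite[Section 2.2]{BvB}. Recovering information as a sum of such cells is the secret sharing method of Ito, Saito and Nishizeki \cite{ISN}. Matching set systems by a permutation, as in Fact \ref{layout}, follows an idea of Herwig and Lascar \cite{HL}. What we add is that the shared information includes the layout itself, which lets dependencies vary from row to row. For other copying constructions for intersection modalities, see Balbiani \cite{Bal}. For a simple probabilistic proof of the finite model property of the Guarded Fragment, see Fiuk \cite{Fiuk}.

\section{Conclusion}

The representation of LFD type models comes down to the fact that links compose by intersection, as agreement sets do when fresh values are used. Decidability and strong completeness then follow from two choices of the set $\Phi$, and finite models from a second construction of tables. We leave open whether the doubly exponential growth in Corollary \ref{fmp} is necessary.

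\begin{thebibliography}{99}

\bibitem{ABN} H. Andr\'eka, J. van Benthem \& I. N\'emeti, 1998, Modal Languages and Bounded Fragments of Predicate Logic, \emph{Journal of Philosophical Logic}, 27:3, 217--274.

\bibitem{Bal} P. Balbiani, 2025, Intuitionistic Modal Logics: Epistemic Reasoning with Distributed Knowledge, arXiv:2509.13038.

\bibitem{BvB} A. Baltag \& J. van Benthem, 2021, A Simple Logic of Functional Dependence, \emph{Journal of Philosophical Logic}, 50:5, 939--1005. Theorem numbers refer to the arXiv version.

\bibitem{BCK} J. van Benthem, B. ten Cate \& R. Koudijs, 2022, Local Dependence and Guarding, \emph{Advances in Modal Logic} 14, arXiv:2206.06046.

\bibitem{BRV} P. Blackburn, M. de Rijke \& Y. Venema, 2001, \emph{Modal Logic}, Cambridge University Press.

\bibitem{Fiuk} O. Fiuk, 2026, Random Models and the Guarded Fragment, arXiv:2601.05247.

\bibitem{HL} B. Herwig \& D. Lascar, 2000, Extending Partial Automorphisms and the Profinite Topology on Free Groups, \emph{Transactions of the American Mathematical Society}, 352:5, 1985--2021.

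\bibitem{ISN} M. Ito, A. Saito \& T. Nishizeki, 1987, Secret Sharing Scheme Realizing General Access Structure, \emph{Proceedings IEEE Globecom}, 99--102.

\bibitem{Kou} R. Koudijs, 2021, Finite Model Property and Bisimulation for LFD, \emph{Proceedings GandALF 2021}, arXiv:2109.08313.

\bibitem{Pratt} V. Pratt, 1979, Models of Program Logics, \emph{Proceedings 20th FOCS}, 115--122.

\bibitem{WA} Y. N. W\'ang \& T. {\AA}gotnes, 2020, Simpler Completeness Proofs for Modal Logics with Intersection, arXiv:2004.02120.

\end{thebibliography}
\end{document}
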